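# GW200105: An analytic study of multimodality in the eccentricity posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several inspiral-merger-ringdown analyses of GW200105 find a multimodal eccentricity posterior that disappears in zero-noise injections. We show that Gaussian noise alone produces this behavior, and that it need not fade with signal-to-noise ratio (SNR) $\rho$. For a noise spectrum rising as $f^{-\sigma}$ at low frequency, with $14/3<\sigma<80/9$, we derive the high-SNR limit of the marginal eccentricity likelihood of a leading-order eccentric inspiral, keeping the squared SNR lost below the cutoff bounded. The limit is not Gaussian. Its logarithm is a band-limited fractional Brownian motion with drift, with Hurst index $H=(9\sigma-12)/68$, and the error on $e^2$ scales as $\rho^{-1/H}$. For $\sigma<61/9$ we also include the dominant sideband and the mean anomaly. The limiting posterior is always unimodal in zero noise and is multimodal with positive probability in Gaussian noise. We obtain an exact measure of the multimodality, its probability in a solvable case, and false-alarm bounds for eccentricity. The comparison with GW200105 is qualitative, and we do not remeasure its eccentricity.

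## I. Introduction

GW200105, recorded in January 2020, was the first confidently detected neutron star–black hole merger [1]. Morras *et al.* [2] later reported evidence that it was eccentric, and Planas *et al.* [3] supported this with an inspiral-merger-ringdown model. Jan *et al.* [4] included both eccentricity and precession and found $e_{20}=0.12^{+0.03}_{-0.07}$ at 20 Hz. The strength of the evidence depends on the prior: Clarke *et al.* [5] obtain a log Bayes factor of at most 0.9 with astrophysical priors.

The shape of the posterior has remained unexplained. Planas *et al.* found peaks near $e_{20}=0.11$ and $0.14$, and suggested noise or model degeneracies as the cause. Jan *et al.* showed that the structure survives changes of sampler, mode content and upper frequency cutoff, and attributed it to the data. Neither group saw it in zero-noise injections. A more recent analysis recovers it again [6]. We know of no work that derives a mechanism, says how often it should occur, or decides whether louder events will be free of it. This matters because forecasts for eccentricity commonly rely on Fisher matrices or zero-noise injections [7, 8].

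We answer these questions for the leading-order eccentric waveform. The eccentric phase grows so steeply toward low frequency that the Fisher information for $e^2$ is dominated by the earliest part of the signal, which carries little SNR. That part dephases by many radians across the posterior, so the templates correlate with changing noise fluctuations as $e$ varies.

The fractional Brownian limit is known in statistics from the problem of locating a cusp [9, 10], and our proof follows the general strategy of Ibragimov and Has'minskii [9]. Finn and Chernoff [11] noted that a Fisher moment of a circular inspiral can diverge at low frequency. Other failures of the Gaussian approximation for gravitational waves are studied in [12]. Our contributions are to show that eccentricity belongs to this nonregular class, to obtain the limit with cutoffs, the sideband and all other parameters marginalized, and to quantify the resulting multimodality.

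Section II defines the model. Section III derives the limit and its consequences and compares them with GW200105. Section IV concludes.

## II. Methods

### A. Waveform and noise model

Write $e=e_{20}$. Let $F$ be the instantaneous frequency of the dominant harmonic, which we call the carrier, and set $u=20\,{\rm Hz}/F$. At leading order the eccentricity at $u$ is $e\,u^{19/18}$. It adds to the carrier's Fourier phase a term $b\,e^2u^p$, up to a sign convention, with [13]

$$p=\frac{34}{9},\qquad b=\frac{2355}{1462}\,\frac{3}{128}\,(\pi\mathcal M_c\cdot20\,{\rm Hz})^{-5/3}.\tag{1}$$

It also creates a sideband at $3F/2$, with relative amplitude $\frac94e\,u^{19/18}$ and $3/2$ times this phase [14]. With $E_x=\exp(ixu^p)$, the whitened signal is

$$h=\rho\,\Big(P_{\rm c}\,k_\theta E_{be^2},\;\; e\exp(i\ell)\,P_{\rm s}\,q_\theta E_{3be^2/2}\Big).\tag{2}$$

Here $\ell$ is the mean anomaly and $\theta$ collects the quasicircular parameters, including amplitude, time and phase. The functions $k_\theta(u)$ and $q_\theta(u)$ are the $e$-independent parts of the two harmonics. The projectors $P_{\rm c}$ and $P_{\rm s}$ keep the analyzed ranges $u\le u_{\rm c}$ and $u\le u_{\rm s}$.

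The two harmonics follow separate time-frequency tracks, and we treat them as orthogonal. The inner product is ${\rm Re}\int a^*a'\,du$, summed over both. Equation (2) is our model; it omits higher orders in $e$, post-Newtonian corrections to the eccentric phase, and other harmonics.

Let the noise spectrum behave as $f^{-\sigma}$ at low frequency. For example, suspension thermal noise with structural damping has $\sigma=5$ [15]. The inspiral amplitude $f^{-7/6}$ then gives $|k_\theta|^2\propto u^{-s-1}$, where

$$s=\sigma-\frac43,\qquad H\equiv\frac{s}{2p}=\frac{9\sigma-12}{68}.\tag{3}$$

A subscript 0 denotes true values, and $c,C$ denote positive constants independent of $\rho$. We assume the following.

* **(A1)** The parameter $\theta$ lies in a compact convex set with $\theta_0$ in its interior. Its prior is continuous and positive at $\theta_0$. The function $b(\theta)$ is positive and $C^1$. The map $\theta\mapsto k_\theta$ is $C^1$ in $L^2$, with $\|k_0\|=1$ and nonsingular Fisher matrix $\Gamma$ at $\theta_0$. Also, $k_\theta E_x=k_0$ only if $\theta=\theta_0$ and $x=0$.
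* **(A2)** For $u\ge1$, $|k_\theta|^2\le Cu^{-s-1}$. As $u\to\infty$, $|k_0|^2\sim s\,w\,u^{-s-1}$ for some $w>0$.
* **(A3)** We have $c\le\|q_\theta\|\le C$, and $\partial_\theta q_\theta$ is bounded in $L^2(0,1)$. For $u\ge1$, $|q_\theta|^2\le Cu^{19/9-s-1}$ and $|\partial_\theta q_\theta|^2\le Cu^{49/9-s-1}$. As $u\to\infty$, $|q_0|^2\sim g\,u^{19/9}|k_0|^2$, with $g=\frac{81}{16}(\frac32)^\sigma$.

These growth rates are those of an aligned-spin inspiral, whose quasicircular phase grows no faster than $u^{5/3}$. That phase has finite Fisher information when $s>10/3$, or $\sigma>14/3$. In contrast, $\int u^{2p}|k_0|^2du$ diverges whenever $H<1$, or $\sigma<80/9$.

### B. Bayesian inference

The data are $h_0+n$, with $\langle n|a\rangle\sim N(0,\|a\|^2)$. Let $L(e)$ be the likelihood marginalized over $\theta$ and a uniform $\ell$. For a uniform prior on $[0,e_{\max}]$, the posterior is proportional to $L(e)$.

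For $r,v\in(0,1)$, we call $L$ **$(r,v)$-multimodal** if there are $e_1<e_2<e_3$ with

$$\min\{L(e_1),L(e_3)\}>r\max L,\qquad L(e_2)<v\min\{L(e_1),L(e_3)\}.\tag{4}$$

Thus a second peak exceeds a fraction $r$ of the highest, and the valley between them falls below a fraction $v$ of the second. This condition is open in the uniform norm. A positive uniform limit of such functions is $(r',v')$-multimodal for all $r'<r$ and $v'>v$.

Define $u_*$ by $\rho^2w\,u_*^{-s}=1$, so that asymptotically one unit of squared SNR lies beyond $u_*$. Set

$$z=b_0(e^2-e_0^2)\,u_*^p,\qquad z_0=b_0e_0^2u_*^p.\tag{5}$$

We let $\rho\to\infty$ with $(u_{\rm c}/u_*)^p\to Y_{\rm c}$ and $(u_{\rm s}/u_*)^p\to Y_{\rm s}$. The carrier's squared SNR lost below the cutoff then tends to $\kappa=Y_{\rm c}^{-2H}$. A fixed cutoff would instead discard a squared SNR growing as $\rho^2$. We also keep the eccentricity at $u_*$ bounded, as Eq. (2) requires. There are two cases.

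* **Carrier only.** The second entry of Eq. (2) is dropped. We take $14/3<\sigma<80/9$, $0<Y_{\rm c}\le\infty$ and $e_0^2u_*^{19/9}$ bounded. Either $z_0\to\infty$ or $e_0=0$.
* **Carrier and sideband.** We take $14/3<\sigma<61/9$, $0<Y_{\rm c},Y_{\rm s}<\infty$ and $e_0^2u_*^{19/9}\to e_*^2>0$. Then $z_0\to\infty$ and $\rho e_0\to\infty$.

## III. Results

### A. Parameter estimation

Define a measure $\mu$ on $y>0$ by

$$\int\!\varphi\,d\mu=2H\!\int_0^{Y_{\rm c}}\!\varphi(y)\,y^{-1-2H}dy+2Hg\,e_*^2\!\int_0^{Y_{\rm s}}\!\varphi(\tfrac32y)\,y^{19/34-1-2H}dy,\tag{6}$$

omitting the second term in the carrier-only case. Let

$$V(z)=2\int(1-\cos zy)\,\mu(dy),\qquad \Lambda(z)=X(z)-\tfrac12V(z),\tag{7}$$

where $X$ is the centered Gaussian process with $X(0)=0$ and $\mathbb E[X(z)-X(z')]^2=V(z-z')$.

**Theorem 1.** *In either case, $L(e)/L(e_0)$, as a function of $z$, converges in distribution in the uniform norm to $\exp\Lambda(z)$. The limiting range is $z\ge0$ if $e_0=0$, and the whole line otherwise. In zero noise the limit is $\exp[-V(z)/2]$.*

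For the carrier with $Y_{\rm c}=\infty$, $V\propto|z|^{2H}$ and $X$ is fractional Brownian motion. In all cases the width in $e^2$ scales as $u_*^{-p}\propto\rho^{-1/H}$. The other parameters do not appear in the limit.

*Proof.* Multiplying the data by fixed phases removes the true eccentric phase and sets $\ell_0=0$, without changing the law of the noise. Put $x=b(\theta)e^2-b_0e_0^2$ and $A=e\exp(i\ell)$. For now, let $\theta$, $x$ and $A$ vary independently over compact sets. Define

$$t=(\alpha,\zeta,a)=\big(\rho(\theta-\theta_0),\;xu_*^p,\;\rho(A-e_0)\big),\qquad |t|=|\alpha|+|\zeta|^H+|a|,$$

with $a$ absent in the carrier-only case. Note that $|\zeta|^H=\rho\sqrt w\,|x|^H$. With $d(t,t')=\|h_t-h_{t'}\|$, the log-likelihood ratio is

$$\Lambda_\rho(t)=G(t)-\tfrac12d(t,0)^2,\qquad G(t)=\langle n|h_t-h_0\rangle .$$

*Step 1: distances.* We claim that, for large $\rho$,

$$d(t,t')\le C(1+|a'|)\,|t-t'|,\qquad d(t,0)\ge c|t|-C,\tag{8}$$

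and that, along convergent sequences of $t$ and $t'$,

$$d(t,t')^2\to(\alpha-\alpha')^T\Gamma(\alpha-\alpha')+\|q_0\|^2|a-a'|^2+V(\zeta-\zeta').\tag{9}$$

Consider first the carrier. By (A2) and $H<1$,

$$\|(E_x-1)k_\theta\|^2\le Cx^2+C\int_1^\infty\min(4,x^2u^{2p})\,u^{-s-1}du\le C|x|^{2H}.$$

Together with (A1), this gives the upper bound in Eq. (8).

Next, write the difference of the carriers as

$$\rho P_{\rm c}(E_x-E_{x'})k_0+P_{\rm c}\big[E_x\,\rho(k_\theta-k_0)-E_{x'}\,\rho(k_{\theta'}-k_0)\big].$$

The second term tends in norm to $(\alpha-\alpha')\cdot\partial k_0$, because $P_{\rm c}E_x$ tends strongly to the identity. The first has squared norm

$$2\rho^2\int_0^{u_{\rm c}}\big[1-\cos((x-x')u^p)\big]\,|k_0|^2\,du.$$

For fixed $U$, the range $u\le U$ contributes $O(\rho^2u_*^{-2p})\to0$. On $u>U$, use (A2), substitute $y=(u/u_*)^p$, and let $U\to\infty$. The result is the carrier part of $V(\zeta-\zeta')$. The first term is therefore bounded and vanishes on every fixed range $u\le U$, so it is asymptotically orthogonal to every fixed vector. This proves Eq. (9) for the carrier.

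Suppose the lower bound in Eq. (8) fails for the carrier. Then there is a sequence with $\rho\to\infty$, $|t|\to\infty$ and $d(t,0)/|t|\to0$. Pass to a subsequence on which $(\theta,x)$ converges.

* If the limit is not $(\theta_0,0)$, then $d/\rho$ has a positive limit by (A1), while $|t|\le C\rho$. This is a contradiction.
* Otherwise $\rho'=\rho/|t|\to\infty$. At SNR $\rho'$, the same $(\theta,x)$ has local coordinate $t'$ with $|t'|=1$, its distance from the truth is $d/|t|$, and the scaled cutoff tends to infinity. Take a subsequence on which $t'$ converges. Equation (9) then gives $d/|t|$ a positive limit, again a contradiction.

Now write the sideband as

$$\rho\,Q_\theta E_{3x/2}+a\,P_{\rm s}q_\theta E_{3x/2},\qquad Q_\theta=e_0P_{\rm s}q_\theta .$$

Since $e_0^2u^{19/9}\le C$ for $u\le u_{\rm s}$, (A3) gives $|Q_\theta|^2\le Cu^{-s-1}$ and $|\partial_\theta Q_\theta|^2\le Cu^{10/3-s-1}$ for $u\ge1$. As $e_0\to0$, dominated convergence gives $\sup_\theta\|\partial_\theta Q_\theta\|\to0$. The carrier argument therefore applies to the first term. It produces the second part of Eq. (6) and adds nothing to $\Gamma$.

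The difference of the second terms at $t$ and $t'$ equals $(a-a')P_{\rm s}q_\theta E_{3x/2}$, plus a remainder of norm at most $C|a'||t-t'|/(\rho e_0)$. Along convergent sequences it tends to $(a-a')q_0$. This establishes Eq. (9) and the upper bound in Eq. (8). The triangle inequality in the sideband gives $d(t,0)\ge c|a|-C(|\alpha|+|\zeta|^H)$. A suitable convex combination of this and the carrier bound gives the lower bound.

*Step 2: the joint likelihood.* Equation (9) determines the limiting covariance of $G$. The Hölder bound in Eq. (8) gives tightness on bounded sets. Hence $\Lambda_\rho$ converges in distribution, locally uniformly, to

$$\Lambda_{\rm reg}(\alpha,a)+\Lambda(\zeta),$$

where $\Lambda_{\rm reg}$ is a random, strictly concave quadratic independent of $\Lambda$.

For $R\ge2$, the set $|t|\le R$ has $d$-diameter at most $CR$. It is covered by at most $(CR^2/\delta)^C$ sets of $d$-diameter $\delta$. Dudley's entropy bound [16] then gives $\mathbb E\sup_{|t|\le R}G\le CR\sqrt{\ln R}$.

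On the shell $2^j\le|t|<2^{j+1}$ with $j$ large, $d(t,0)^2\ge c4^j$. By Markov's inequality, $G$ exceeds $d^2/4$ somewhere on this shell with probability at most $C\sqrt j\,2^{-j}$. These probabilities are summable, so

$$\exp\Lambda_\rho(t)\le K_\rho\exp(-c|t|^2)\quad\text{for all }t,\tag{10}$$

with $K_\rho$ bounded in probability.

*Step 3: marginalization.* Return to the physical model at fixed $z$. Then

$$\zeta=\frac{b(\theta)}{b_0}\,z+[b(\theta)-b_0]\,e_0^2u_*^p .$$

The last term is $O(|\alpha|\,u_*^{5/3-s/2})=o(1)|\alpha|$. Thus $\zeta\to z$ locally uniformly, and $|z|\le C(|\zeta|+|\alpha|)$.

With the sideband, put $a_\ell=\rho e_0\ell$, where $|\ell|\le\pi$. For bounded $z$,

$$\rho|e-e_0|=O\big(u_*^{(s-49/9)/2}\big)\to0,$$

which is where $\sigma<61/9$ is used. Hence $a\to ia_\ell$ locally uniformly. Moreover, $|a|\ge|a_\ell|/\pi$ for every $e\ge0$.

Equation (10) therefore bounds the likelihood ratio by a multiple of $\exp[-c(|\alpha|^2+a_\ell^2+|z|^{2H})]$, with a prefactor bounded in probability. We may integrate over $(\alpha,a_\ell)$ and pass to the limit uniformly in $z$. The integral of $\exp\Lambda_{\rm reg}$ does not depend on $z$ and cancels in $L(e)/L(e_0)$. In zero noise the same argument applies with $G=0$. ∎

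### B. Investigation of the multimodality

Throughout this subsection $z_0\to\infty$.

#### 1. Zero noise and Gaussian noise

**Theorem 2.** *Fix any $r,v\in(0,1)$. In zero noise, $L$ is not $(r,v)$-multimodal for all sufficiently large $\rho$. In Gaussian noise,*

$$\liminf_{\rho\to\infty}\Pr[L\text{ is }(r,v)\text{-multimodal}]>0.$$

*Proof.* If $Y_{\rm c}=\infty$, then $V\propto|z|^{2H}$. Otherwise, for $z>0$, $V'(z)$ is a positive combination of integrals $\int_0^Y y^{-\gamma}\sin(z'y)\,dy$, with $z'>0$ and $\gamma=2H$ or $2H-19/34$. Both exponents lie in $(0,2)$. The weight $y^{-\gamma}$ decreases, so each positive lobe of the sine outweighs the next negative lobe, and $V'>0$. Thus $\exp(-V/2)$ is strictly unimodal, and Theorem 1 gives the first claim.

For the second, take an interval $I$ bounded away from $0$ and $\infty$ with $\mu(I)>0$. Set $m(z)=\int_I(1-\cos zy)\,\mu(dy)$. This bounded even function is an inner product of $\exp(izy)-1$ with a fixed element of $L^2(\mu)$, so it lies in the Cameron–Martin space of $X$.

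For large $N$, the even function $Nm-V/2$ vanishes at $0$ and has an arbitrarily large maximum, attained at two symmetric points. Its exponential satisfies Eq. (4). So does $\exp(X-V/2)$ whenever $X$ is close enough to $Nm$ in the norm $\sup_z|X(z)|/(1+|z|^{2H})$. By the estimate in Step 2, $X(z)=o(|z|^{2H})$ almost surely, so $X$ lies in a separable space with this norm. Every ball around a Cameron–Martin function then has positive probability [17]. Since Eq. (4) is open, Theorem 1 completes the proof. ∎

In this limit, zero-noise injections are unimodal for every cutoff. They therefore cannot reveal which analysis settings control the multimodality.

#### 2. Finite cutoffs

Let $\mathcal P=\exp\Lambda/\int\exp\Lambda\,dz$ be the limiting posterior density. For finite cutoffs it is smooth. Define

$$\lambda_n=\int y^n\mu(dy),\qquad \beta=\frac{\lambda_2}{\sqrt{\lambda_4}},\qquad \psi(\beta)=\phi(\beta)-\beta\,\bar\Phi(\beta),$$

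where $\phi$ and $\bar\Phi$ are the standard normal density and upper tail probability.

**Theorem 3.** *For finite cutoffs, the summed heights of the local minima and maxima of $\mathcal P$ satisfy*

$$\mathbb E\sum_{\rm minima}\mathcal P=\sqrt{\frac{\lambda_4}{2\pi\lambda_2}}\;\psi(\beta),\qquad \mathbb E\sum_{\rm maxima}\mathcal P=\sqrt{\frac{\lambda_4}{2\pi\lambda_2}}\;[\psi(\beta)+\beta].\tag{11}$$

*Proof.* We use a tilting identity from extreme-value theory [18]. Weighting the probability by $\exp\Lambda(z)$, which has mean one, adds ${\rm Cov}[X(\cdot),X(z)]$ to the mean of $X$. Using $2\,{\rm Cov}[X(z'),X(z)]=V(z')+V(z)-V(z'-z)$, one finds that $\Lambda^{(z)}=\Lambda(z+\cdot)-\Lambda(z)$ has the original law of $\Lambda$ under this weighting. For any nonnegative functional $\Xi$, it follows that

$$\mathbb E\int\mathcal P(z)\,\Xi(\Lambda^{(z)})\,dz=\int\mathbb E[\mathcal P(-z)\,\Xi(\Lambda)]\,dz=\mathbb E\,\Xi(\Lambda).$$

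Let $\Xi$ be the sum of $\exp\Lambda$ over the local minima in $[0,1]$. The left side is then $\mathbb E\sum_{\rm minima}\mathcal P$. By the Kac–Rice formula [19] and the same tilting, the right side is

$$\int_0^1\mathbb E\big[\exp\Lambda(z)\;\Lambda''(z)^+\,\delta(\Lambda'(z))\big]dz=\mathbb E\big[\Lambda''(0)^+\,\delta(\Lambda'(0))\big].$$

The variables $\Lambda'(0)\sim N(0,\lambda_2)$ and $\Lambda''(0)\sim N(-\lambda_2,\lambda_4)$ are independent. This gives the first formula. Using the negative part of $\Lambda''$ gives the second. ∎

The ratio $\mathcal R=\psi/(\psi+\beta)$ of the two expectations measures the multimodality. For the carrier alone,

$$\beta=\frac{\sqrt{\kappa H(2-H)}}{1-H}.\tag{12}$$

Thus $\mathcal R\to0$ as $\kappa\to\infty$, and $\mathcal R\to1$ as $\kappa\to0$. The less SNR the cutoff discards, the rougher the posterior becomes. The Fisher information $\lambda_2$ diverges as $\kappa\to0$, although the posterior width stays finite. By Rice's formula, the maxima of $X$ have mean spacing

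$$\Delta z=2\pi\sqrt{\lambda_2/\lambda_4}.\tag{13}$$

#### 3. A solvable case

The slope $\sigma=46/9\approx5.1$ gives $H=1/2$.

**Theorem 4.** *For the carrier with $\sigma=46/9$ and $\kappa=0$, the probability that $L$ is $(r,v)$-multimodal tends to*

$$1-r^{2v/(1-v)}\,[\,r+(1-r)J(v)\,],\qquad J(v)=\frac{1-4v+3v^2-2v^2\ln v}{(1-v)^2}.\tag{14}$$

*Proof.* Here $V=\pi|z|$. After rescaling $z$, $\Lambda=B(z)-|z|/2$, with $B$ a two-sided Brownian motion. Put $\Delta=-\ln r$ and $D=-\ln v$. Call a Brownian motion with drift $+1/2$ a *rising path*. We use two classical facts.

1. On each half-line, the maximum of $\Lambda$ is exponential with mean one. Given the maximum, the part before it is a rising path stopped at that level. The later part is independent of the earlier part. Read backward from its last visit to a lower level, it is also a rising path stopped at the maximum [20].
2. A rising path gains height $\Delta$, without falling more than $D$ below its running maximum, with probability $\exp(-\nu\Delta)$, where $\nu=v/(1-v)$ [21].

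Let $M>m$ be the maxima on the two half-lines. Then $m$ has density $2\exp(-2m)$, and $M-m$ is an independent exponential variable with mean one.

Walk toward the global maximum from each end of the line. Equation (4) holds exactly when, on one of these walks, the path falls more than $D$ below a running maximum that exceeds $M-\Delta$. On each walk the last $\Delta$ of height is gained by rising paths. These avoid such a fall with combined probability $\exp(-2\nu\Delta)=r^{2\nu}$.

If $M-m>\Delta$, which has probability $r$, there is no further condition. Otherwise one walk also runs from the lower maximum through the origin until it first regains the level $m$. This stretch must stay above $m-D$. It consists of two independent rising paths from $0$ to $m$, one of them reversed. Each succeeds with probability $[1-v\exp(m)]/(1-v)$ if $m<D$, and zero otherwise. Averaging over $m$ gives

$$\frac{2}{(1-v)^2}\int_0^D[\exp(-m)-v]^2\,dm=J(v).$$

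This proves Eq. (14) for the limit. The formula is continuous in $(r,v)$, so the boundary of the event has probability zero. Theorem 1 then gives convergence. ∎

For $r=v=1/2$ the probability is $1-\frac14\ln2\approx0.83$. For $r=v=0.1$ it is about $0.49$.

Zero-noise runs also understate the error in this case. In the rescaled variable, their limiting posterior is proportional to $\exp(-|z|/2)$ and has variance 8. In Gaussian noise, the limiting posterior mean has mean squared error $16\zeta_{\rm R}(3)\approx19.2$, where $\zeta_{\rm R}$ is the Riemann zeta function [22]. The root-mean-square error is larger by a factor of 1.55.

### C. Significance of eccentricity

Now let the signal be circular and the templates be carrier-only. By Theorem 1, $\max_e\ln[L(e)/L(0)]$ converges in distribution to $T=\sup_{z\ge0}\Lambda(z)$.

**Theorem 5.** *For $46/9\le\sigma<80/9$, every $0<Y_{\rm c}\le\infty$, and every $\tau>0$,*

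$$\bar\Phi(\sqrt{2\tau})\le\Pr(T>\tau)\le\exp(-\tau).\tag{15}$$

*The upper bound is attained for $\sigma=46/9$ and $\kappa=0$.*

*Proof.* For the lower bound, evaluate $\Lambda$ at the point where $V=2\tau$.

For the upper bound we use a Slepian comparison, as in [23]. A change of variable gives

$$V(z)=4Hz^{2H}\int_0^{zY_{\rm c}}(1-\cos y)\,y^{-1-2H}dy.$$

Since $H\ge1/2$, the ratio $V(z)/z$ is nondecreasing, so $V$ is superadditive. For $0<z<z'$,

$${\rm Cov}[X(z),X(z')]=\tfrac12[V(z)+V(z')-V(z'-z)]\ge V(z).$$

The right side is the covariance of $B(V(z))$, which has the same variances as $X$. Slepian's inequality [16] gives

$$\Pr(T>\tau)\le\Pr\Big[\sup_{t\ge0}\big(B(t)-t/2\big)>\tau\Big]=\exp(-\tau).$$

For $\sigma=46/9$ and $\kappa=0$, the two processes have the same law. ∎

The lower bound is the usual Wilks–Chernoff value [24]. At $\tau=7$, the bounds are $9\times10^{-5}$ and $9\times10^{-4}$, so that approximation can understate the false-alarm probability tenfold. This is not a $p$-value for GW200105, whose published gain of about 7 was obtained with sidebands and higher modes.

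### D. Information from GW200105

The estimates below apply the limit law at $\rho\approx14$, where its error is not controlled. They are consistency checks. We take $\sigma=46/9$ for illustration; it is not a fit to the measured spectrum.

For $\mathcal M_c=3.58\,M_\odot$, Eq. (1) gives $b\approx3.2\times10^3$. At the best-fit value $e=0.14$ [4], the eccentric phase at 20 Hz is about 62 rad, and $ge^2\approx0.79$. The inspiral from 20 Hz lasts about 26 s at leading order, so a 32 s segment limits both harmonics to roughly $u\le1$. With $Y_{\rm c}=Y_{\rm s}=Y$, Eq. (6) gives

$$\lambda_2\approx(1+1.14)\,\kappa Y^2,\qquad\lambda_4\approx(0.33+1.12)\,\kappa Y^4,\tag{16}$$

where the second entry in each sum comes from the sideband.

**Spacing.** Equations (13) and (16) give 7.6 rad of phase at 20 Hz between peaks, or $\Delta e\approx0.01$. The observed separation is about $0.03$ [3]. A discrepancy in this direction is expected, because at finite SNR the other parameters absorb part of the eccentric phase. The chirp-mass shift from $3.62$ to $3.57\,M_\odot$ in [4] alone corresponds to about 45 rad.

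**Roughness.** Between $e=0.14$ and $e=0$, the carrier contributes $V\approx\kappa(62\pi-2)$. The reported gain of about 7 in log-likelihood suggests $V\lesssim14$, so $\kappa\lesssim0.07$. Reducing the effective phase threefold changes this to $\kappa\lesssim0.2$. With $\beta\approx1.8\sqrt\kappa$, these values give $\mathcal R\gtrsim0.3$ and $\mathcal R\gtrsim0.1$. Multimodality is therefore not surprising for this event.

**Published tests.** The upper frequency cutoff does not appear in the limit law. This agrees with the persistence of the structure at 280 Hz in [4], and Theorem 2 agrees with the zero-noise runs of [3, 4].

Planas *et al.* also found that bimodality survives raising the Livingston cutoff to 25 Hz. For the carrier alone, this cut would stretch the spacing by $(5/4)^p\approx2.3$. The sideband, however, lies above roughly 30 Hz and is untouched. The cut replaces the carrier entries in Eq. (16) by $0.43$ and $0.03$, which changes the spacing by only 4%. Their test therefore does not exclude the early inspiral as the source. Within this model, it points to the sideband.

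A cut in time would be more informative. Keeping only the last 14 s, after the carrier passes 25 Hz, shortens both harmonics. The limit law then predicts a spacing about 2.5 times wider.

## IV. Conclusions

For the leading-order eccentric inspiral in power-law noise, we have proved that the marginal eccentricity likelihood has a non-Gaussian limit at high SNR when the discarded squared SNR stays bounded. The limit is unimodal in zero noise and multimodal with positive probability in Gaussian noise. No waveform error, glitch or sampling failure is required. This supplies a mechanism for the behavior reported by Jan *et al.* and Planas *et al.*, with explicit formulas for its strength and, in one case, its probability.

The results have limits. They do not cover $\sigma\le14/3$, where the chirp mass also becomes nonregular. Correlations with the masses and spins, including those produced by periastron advance, drop out of the limit but may matter at the SNR of GW200105. We have not proved that this mechanism is the only cause of that event's multimodality, and we do not settle whether it was eccentric. Injections into Gaussian noise and the time cut of Sec. III D would test the explanation directly.

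## Data availability

No strain data were analyzed and no simulations were run. All numbers are quoted from the cited papers or evaluated from the formulas above.
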